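\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\Bx}{{\mathbf x}}
\newcommand{\By}{{\mathbf y}}
\newcommand{\Bc}{{\mathbf c}}
\newcommand{\hull}[1]{\langle #1\rangle}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rad}{rad}

\begin{document}

\title[Two-point criteria for extending means]{Two-Point Criteria for Extending Nonexpansive Means to All Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

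\begin{abstract}
Lawson and Lim proved that a nonexpansive, coordinatewise contractive mean on a
complete metric space extends to every higher order by barycentric iteration. We
show that coordinatewise contractivity can be replaced by a condition on pairs of
points. For a mean of two variables it is enough that $\mu(a,b)$ be uniformly
closer to $a$ and to $b$ than these points are to each other. In a proper convex
metric space it is enough that $\mu(a,b)\notin\{a,b\}$ for $a\ne b$, and this
condition is necessary and sufficient for the existence of nondegenerate
extensions of all orders. Both criteria have versions for any number of
variables, and neither requires symmetry. We give examples showing that the
remaining hypotheses cannot be dropped, and applications to means on cones.
\end{abstract}

\maketitle

\section{Introduction}

By a $k$-mean on a set $X$ we understand a map $\mu:X^k\to X$ that sends each
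constant tuple to its common entry. Given $k+1$ points, one can replace each of
them by the mean of the other $k$, and repeat. If the points always merge in the
limit, the limit defines a $(k+1)$-mean, the $\beta$-extension of $\mu$, to which
one can try to apply the construction again. This procedure was studied for
numbers by Horwitz \cite{Ho}, for the geometric mean of matrices by Ando, Li and
Mathias \cite{ALM}, and for other matrix means by Petz and Temesi \cite{PT}.

The general existence theorem is due to Lawson and Lim \cite[Theorem 3.14]{LL}. It
gives $\beta$-extensions of all orders when $X$ is a complete metric space, $\mu$
is \emph{nonexpansive},
\[
d(\mu(\Bx),\mu(\By))\le\max_j d(x_j,y_j),
\]
and $\mu$ is \emph{coordinatewise contractive}, that is, $\rho$-Lipschitz in each
variable separately for some $\rho<1$. For midpoints in Busemann spaces the
construction appears in work of Es-Sahib and Heinich \cite{EH}, later developed
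by Navas \cite{Na} and Basso \cite{Ba}; these means are coordinatewise
$\frac12$-contractive. P\'alfia proved convergence for all symmetric matrix means
by trace estimates \cite{Pa1}, and then for operator means in infinite dimensions
by verifying the contraction hypothesis of Lawson and Lim \cite[Section 4]{Pa2}.
Uchiyama, and Hoshina and Wada, obtained weak convergence for noninvertible
operators by comparison with arithmetic means; see \cite{HW}. Thus the later
results known to us use either coordinatewise contraction or the linear and order
structure of the space.

On the real line the natural hypothesis is of a different kind: the mean of two
distinct numbers should lie strictly between them \cite{Ho,PT}. Our aim is to
show that, for nonexpansive means, a hypothesis of this kind suffices in every
complete metric space. For $k=2$ the main theorem says that extensions of all
orders exist as soon as
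\begin{equation}\label{E:intro}
d(a,\mu(a,b))\le\rho\,d(a,b),\qquad d(b,\mu(a,b))\le\rho\,d(a,b)
\end{equation}
for some $\rho<1$; a nonlinear bound in place of $\rho\,d(a,b)$ will also do.
This is the Lawson--Lim inequality in the special case where one of the two
tuples being compared is constant. It can hold for a mean that is not
coordinatewise contractive in any metric whatever. In proper convex metric spaces
we need no inequality at all: it suffices that $\mu(a,b)\notin\{a,b\}$ whenever
$a\ne b$.

We do not try to pass \eqref{E:intro} from one order to the next. We work instead
with relations on $X$ that are preserved by $\mu$, such as composites of the
relations $d(p,q)\le s$; when closed, these are automatically preserved by all
extensions. The use of such relations, of their central points, and of an
induction on the size of sets having a common neighbor is borrowed from the
theory of finite idempotent algebras, in particular from the absorption theory of
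Barto and Kozik \cite{BK} and the centers of Zhuk \cite{Zh}; see \cite{Br} for an
exposition.

Section 2 collects the facts about relations that we need. In Section 3 we treat
means of two variables, with an error bound independent of the order, and also
weaken the Lawson--Lim hypothesis for general $k$. Section 4 establishes the
two-point criterion for general $k$ and ends with the main result, Theorem
\ref{T:main}. The criterion for proper convex spaces, Theorem \ref{T:sensitive},
is proved in Section 5. Section 6 shows that in the main theorem the Lipschitz
constant $1$ cannot be raised to $1+\ve$ and the uniformity cannot be dropped,
and that existence of the first extension does not by itself give the others.
Applications to cones and to operator means occupy Section 7.

\section{Convex relations}

Throughout Sections 2--5, $(X,d)$ is a complete metric space and $\mu$ is a
nonexpansive $k$-mean on $X$, $k\ge2$. Powers of $X$ carry the maximum metric.
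For a tuple $\Bx$ we write $|\Bx|$ for its set of entries, $\Delta(\Bx)$ for the
diameter of $|\Bx|$, and $\pi_{\ne i}\Bx$ for the tuple with the $i$th entry
deleted. Our terminology follows \cite{LL}.

\begin{definition}
Put $\mu_k=\mu$. If the $n$-mean $\mu_n$ has been defined, its \emph{barycentric
operator} is
\[
\beta_n:X^{n+1}\to X^{n+1},\qquad
\beta_n\Bx=\bigl(\mu_n(\pi_{\ne1}\Bx),\dots,\mu_n(\pi_{\ne n+1}\Bx)\bigr).
\]
If for every $\Bx$ the iterates $\beta_n^m\Bx$ converge to a constant tuple, we
denote the entry of that tuple by $\mu_{n+1}(\Bx)$ and call $\mu_{n+1}$ the
\emph{$\beta$-extension} of $\mu_n$. We say that $\mu$ \emph{extends to all
orders} if $\mu_n$ exists for every $n\ge k$.
\end{definition}

Clearly $\mu_{n+1}\circ\beta_n=\mu_{n+1}$. No other continuous mean has this
invariance property, and $\mu_{n+1}$ is symmetric if $\mu_n$ is
\cite[Proposition 2.4]{LL}.

The mean $\mu$ acts on each power $X^r$ coordinate by coordinate. A subset of
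$X^r$ is \emph{convex} if it is closed under this action. We write $\hull A$ for
the smallest closed convex set containing $A\subseteq X$, and abbreviate
$\hull{|\Bx|}$ to $\hull\Bx$. For relations $S,T\subseteq X^2$ and a set
$Y\subseteq X$, put
\begin{align*}
S\circ T&=\{(p,q):(p,u)\in S\text{ and }(u,q)\in T\text{ for some }u\in X\},\\
T[Y]&=\{p:(p,y)\in T\text{ for some }y\in Y\}.
\end{align*}
If $S$, $T$ and $Y$ are convex, so are $S\circ T$ and $T[Y]$, as one sees by
applying $\mu$ to the witnesses $u$ or $y$. Intersections and closures of convex
sets are convex. Since $\mu$ is idempotent, so is every section of a convex set
obtained by fixing some coordinates. Finally, nonexpansiveness says precisely
that the closed relations
\[
R_s=\{(p,q):d(p,q)\le s\},\qquad s\ge0,
\]
are convex. In particular closed balls are convex.

The next lemma adapts several observations in \cite[Section 3]{LL} to relations.

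\begin{lemma}\label{L:basic}
Let $T\subseteq X^r$ be closed and convex, and suppose that $\mu_n$ exists.
\begin{itemize}
\item[(i)] If $T$ contains $A_1\times\dots\times A_r$, it contains
$\hull{A_1}\times\dots\times\hull{A_r}$. In particular
$\diam\hull A=\diam A$.
\item[(ii)] $T$ is closed under $\mu_n$. In particular $\mu_n$ and $\beta_n$ are
nonexpansive.
\item[(iii)] For $\Bx\in X^{n+1}$ the sets $\hull{\beta_n^m\Bx}$ decrease with
$m$. If $\Delta(\beta_n^m\Bx)\to0$ for every $\Bx$, then $\mu_{n+1}$ exists.
Whenever $\mu_{n+1}$ exists, $\mu_{n+1}(\Bx)$ belongs to all of these sets.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Sections of $T$ are closed and convex, so the factors may be enlarged one at
a time. For the last assertion take $T=R_s$.

(ii) Suppose that $T$ is closed under $\mu_l$, where $k\le l<n$. Given $l+1$
elements of $T$, an application of $\beta_l$ in each of the $r$ coordinates
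produces $l+1$ elements of $T$. Iterating and passing to the limit, we find that
$T$ is closed under $\mu_{l+1}$. For the last assertion again take $T=R_s$.

(iii) The sets decrease by (ii), and being closed they contain the limit if there
is one. If $\Delta(\beta_n^m\Bx)\to0$, their diameters tend to $0$ by (i), and by
completeness they shrink to a point.
\end{proof}

\section{Contraction conditions}

A \emph{gauge} is a nondecreasing, right continuous function
$\vp:[0,\infty)\to[0,\infty)$ with $\vp(t)<t$ for $t>0$. These are the comparison
functions of Browder's fixed point theorem \cite{Bro}, the model being
$\vp(t)=\rho t$ with $\rho<1$. The iterates $\vp^m(t)$ decrease to a fixed point
of $\vp$, hence to $0$.

Two tuples are \emph{adjacent} if they differ in at most one coordinate. For
$1\le j\le k$ we set
\[
a*_jb=\mu(b,\dots,b,a,b,\dots,b),\qquad\text{with $a$ in position $j$}.
\]

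\begin{definition}
The mean $\mu$ is \emph{diametrally contractive} if for some gauge $\vp$
\begin{equation}\label{E:diam}
d(\mu(\Bx),\mu(\By))\le\vp\bigl(\diam(|\Bx|\cup|\By|)\bigr)
\quad\text{for all adjacent }\Bx,\By\in X^k.
\end{equation}
It is \emph{two-point contractive} if for some gauge $\vp$, all $a,b\in X$ and
all $j$,
\begin{equation}\label{E:two}
d(a,a*_jb)\le\vp(d(a,b)),\qquad d(b,a*_jb)\le\vp(d(a,b)).
\end{equation}
\end{definition}

For every $k$, coordinatewise contractivity implies \eqref{E:diam}. For $k=2$,
condition \eqref{E:diam} in turn implies \eqref{E:two}, by taking $\Bx$ constant,
and \eqref{E:two} with a linear gauge is \eqref{E:intro}.

The following lemma reduces estimates at all orders to estimates for $\mu$.

\begin{lemma}\label{L:adjacent}
Let $C\subseteq X$ and $T\subseteq X^2$ be closed and convex, and suppose that
$(\mu(\Bx),\mu(\By))\in T$ for all adjacent $\Bx,\By\in C^k$. If $\mu_n$ exists,
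then
\[
\hull{\beta_n^2\Bx}\times\hull{\beta_n^2\Bx}\subseteq T
\qquad\text{for all }\Bx\in C^{n+1}.
\]
\end{lemma}

\begin{proof}
We first check by induction on $l$, $k\le l\le n$, that
$(\mu_l(\Bx),\mu_l(\By))\in T$ for adjacent $\Bx,\By\in C^l$. If
$\Bx,\By\in C^{l+1}$ are adjacent, so are $\pi_{\ne i}\Bx$ and $\pi_{\ne i}\By$.
Hence $((\beta_l\Bx)_i,(\beta_l\By)_i)\in T$ for every $i$. Applying $\mu_{l+1}$
to these pairs and using Lemma \ref{L:basic}(ii) together with
$\mu_{l+1}\circ\beta_l=\mu_{l+1}$ completes the inductive step.

Now let $\Bx\in C^{n+1}$ and $\By=\beta_n\Bx$. When $|i-j|\le1$ the tuples
$\pi_{\ne i}\Bx$ and $\pi_{\ne j}\Bx$ are adjacent, so $(y_i,y_j)\in T$. For
arbitrary $i$ and $j$, the $l$th entries of $\pi_{\ne i}\By$ and $\pi_{\ne j}\By$
both belong to $\{y_l,y_{l+1}\}$, and therefore form a pair in $T$. Thus
$((\beta_n\By)_i,(\beta_n\By)_j)\in T$ by Lemma \ref{L:basic}(ii), and Lemma
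\ref{L:basic}(i) finishes the proof.
\end{proof}

\begin{proposition}\label{P:diam}
If $\mu$ satisfies \eqref{E:diam}, then it extends to all orders, and
$\Delta(\beta_n^{2m}\Bx)\le\vp^m(\Delta(\Bx))$ for all $n\ge k$, $m\ge 0$ and
$\Bx\in X^{n+1}$.
\end{proposition}

\begin{proof}
If $\mu_n$ exists, Lemma \ref{L:adjacent} with $C=\hull\Bx$ and
$T=R_{\vp(\Delta(\Bx))}$ gives $\Delta(\beta_n^2\Bx)\le\vp(\Delta(\Bx))$. Iterate,
and use Lemma \ref{L:basic}(iii) to obtain $\mu_{n+1}$.
\end{proof}

Under \eqref{E:intro} the points $\mu(w,a)$ and $\mu(w,b)$ are both near $w$, but
the triangle inequality then yields only the factor $2\rho$, which is too large.
The remedy is to join two points by a path of two steps, to keep the length of
the second step fixed, and to contract the first.

\begin{proposition}\label{P:binary}
Let $k=2$ and let $\mu$ satisfy \eqref{E:two}. Then $\mu$ extends to all orders,
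and for all $n\ge2$, $m\ge0$ and $\Bx\in X^{n+1}$ with $\Delta(\Bx)\le D$,
\begin{equation}\label{E:rate}
\Delta(\beta_n^{2m}\Bx)\le\vp(D)+\vp^m(D).
\end{equation}
For each $D$, $\Delta(\beta_n^m\Bx)\to0$ uniformly in $n$ and in such $\Bx$.
\end{proposition}

\begin{proof}
Suppose that $\mu_n$ exists. Put $s=\vp(D)$, $C_m=\hull{\beta_n^{2m}\Bx}$ and
\[
T_t=\bigcap_{\ve>0}R_{t+\ve}\circ R_{s+\ve},\qquad t\ge0.
\]
Each $T_t$ is convex, and it is closed by the triangle inequality. Clearly
$C_0\times C_0\subseteq T_D$. We claim that $C_m\times C_m\subseteq T_t$ implies
$C_{m+1}\times C_{m+1}\subseteq T_{\vp(t)}$.

Let $w,a,b\in C_m$, $p=\mu(w,a)$ and $q=\mu(w,b)$. Then $p\in C_m$, and
$d(p,w)\le s$ by \eqref{E:two}. Since $(p,b)\in T_t$, for each $\ve>0$ there is
$u\in X$ with $d(p,u)\le t+\ve$ and $d(u,b)\le s+\ve$. The point $u'=\mu(p,u)$
satisfies
\[
d(p,u')\le\vp(t+\ve),\qquad d(u',q)\le\max\{d(p,w),d(u,b)\}\le s+\ve.
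\]
By right continuity of $\vp$ we get $(p,q)\in T_{\vp(t)}$. The pair
$(\mu(a,w),\mu(b,w))$ is treated in the same way, with $u'=\mu(u,p)$. The claim
now follows from Lemma \ref{L:adjacent}. Consequently
$C_m\times C_m\subseteq T_{\vp^m(D)}$, which gives \eqref{E:rate}.

Let $e_m$ be the supremum of $\Delta(\beta_n^m\Bx)$ over all $n$ for which $\mu_n$
exists and all $\Bx\in X^{n+1}$ with $\Delta(\Bx)\le D$. Then $e_m$ decreases to
some $e\ge0$. Applying \eqref{E:rate} to the tuples $\beta_n^l\Bx$ gives
$e_{l+2m}\le\vp(e_l)+\vp^m(e_l)$. Letting $m\to\infty$ and then $l\to\infty$, we
obtain $e\le\vp(e)$, so $e=0$. By Lemma \ref{L:basic}(iii), $\mu_{n+1}$ exists
whenever $\mu_n$ does.
\end{proof}

\begin{example}
Under \eqref{E:intro}, choose $m$ with $\rho+\rho^m<1$. Every $2m$ steps then
reduce the diameter by this factor, at all orders. For instance, any nonexpansive
choice of metric midpoints extends to all orders, with
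$\Delta(\beta_n^4\Bx)\le\frac34\Delta(\Bx)$. The symmetry and the convexity
inequality assumed in \cite[Section 4]{LL} are not needed.
\end{example}

\section{Central points}

For $k\ge3$ condition \eqref{E:two} says nothing directly about tuples with three
distinct entries. To use it we must find a single point that can stand in for all
entries but one. We begin with two lemmas that do not involve contraction.

For a closed convex set $C$ and $N\subseteq C$, put
\[
E_C(N)=\bigl\langle\{\mu(\Bc):\Bc\in C^k,\ c_j\in N\text{ for some }j\}\bigr\rangle.
\]
The operation $E_C$ preserves inclusions, and $N\subseteq E_C(N)\subseteq C$. We
write $E_C^L$ for its $L$th iterate.

\begin{lemma}\label{L:depth}
Suppose that $\mu_n$ exists, and let $L=2^{n-k}$.
\begin{itemize}
\item[(i)] If $\Bx\in C^n$ has an entry in $N$, then $\mu_n(\Bx)\in E_C^L(N)$.
\item[(ii)] If $\Bx\in C^{n+1}$ has an entry in $N$, then
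$\hull{\beta_n^2\Bx}\subseteq E_C^{2L}(N)$.
\end{itemize}
\end{lemma}

\begin{proof}
For $n=k$, (i) holds by definition. Assume (i) for a given $n$ and all $N$, and
let $\Bx\in C^{n+1}$ have $x_i\in N$. All entries of $\beta_n\Bx$ except possibly
the $i$th lie in $E_C^L(N)$. As $n\ge2$, each tuple $\pi_{\ne j}\beta_n\Bx$ has an
entry in $E_C^L(N)$, and a second application of (i) gives (ii). By Lemma
\ref{L:basic}(iii), (ii) for $n$ implies (i) for $n+1$.
\end{proof}

\begin{definition}
Let $T\subseteq X^2$. A point $z\in X$ is \emph{$T$-central} for $C$ if
$(z,c)\in T$ for all $c\in C$.
\end{definition}

From now on we read the subscript in $*_l$ modulo $k$.

\begin{lemma}\label{L:central}
Let $C\subseteq X$ and $T\subseteq X^2$ be closed and convex, and let
$z_1,\dots,z_{kL}$ be $T$-central for $C$. Suppose that $(u_0,w)\in T$, where
$w\in C$, and define $u_l=u_{l-1}*_lz_l$ for $1\le l\le kL$. Then $u_{kL}$ is
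$T$-central for $E_C^L(\{w\})$.
\end{lemma}

\begin{proof}
The sets $N_l=\{c\in C:(u_l,c)\in T\}$ are closed and convex. Let $j\equiv l$
modulo $k$, and let $\Bc\in C^k$ have $c_j\in N_{l-1}$. Applying $\mu$ to the pair
$(u_{l-1},c_j)$ in position $j$ and the pairs $(z_l,c_i)$ in the positions
$i\ne j$, we get $\mu(\Bc)\in N_l$. Taking $\Bc$ constant shows that
$N_{l-1}\subseteq N_l$. Every position occurs in any $k$ consecutive steps, so
$E_C(N_l)\subseteq N_{l+k}$. Since $w\in N_0$, the lemma follows.
\end{proof}

For the next two propositions assume that $\mu$ satisfies \eqref{E:two} and that
$\mu_n$ exists. Fix $\Bx\in X^{n+1}$ and put
\[
F_m=|\beta_n^{2m}\Bx|,\qquad C_m=\hull{F_m},\qquad L=2^{n-k+1}.
\]
By Lemma \ref{L:depth}(ii),
\begin{equation}\label{E:mix}
C_{m+1}\subseteq E_{C_m}^L(\{p\})\qquad\text{for every }p\in F_m.
\end{equation}
The key step is that once there is one central point, all points eventually
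become nearly central.

\begin{proposition}\label{P:spread}
Let $T\subseteq X^2$ be closed and convex, and let $Z_m$ be the set of
$T$-central points for $C_m$. Suppose that for some $m_0$ the set $Z_{m_0}$ is
nonempty and $(p,p)\in T$ for all $p\in C_{m_0}$. Then
\[
\lim_{m\to\infty}\ \sup_{p\in C_m}\dist(p,Z_m)=0.
\]
\end{proposition}

\begin{proof}
The sets $Z_m$, $m\ge m_0$, are nonempty, convex and increasing, while the $C_m$
are bounded and decreasing. Hence for any relation $A$ containing the diagonal of
$X^2$, the quantity $\sup_{p\in C_m}\dist(p,A[Z_m])$ is finite and nonincreasing
for $m\ge m_0$. Call its limit $h(A)$. The triangle inequality gives
$h(R_s\circ A)\ge h(A)-s$.

Let $A_0$ be the diagonal, and suppose that $h(A_0)>0$. We define convex relations
$A_1,\dots,A_{kL}$ with $h(A_l)>0$. Given $A_{l-1}$, use right continuity to
choose $t_l$ with
\[
\vp(t_l)<h(A_{l-1})<t_l,
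\]
and set $A_l=R_{\vp(t_l)}\circ A_{l-1}$. Then
$h(A_l)\ge h(A_{l-1})-\vp(t_l)>0$. Now fix $m\ge m_0$ so large that
\[
\dist(p,A_{l-1}[Z_m])<t_l\qquad\text{for all }p\in C_m,\ 1\le l\le kL.
\]

Let $p\in F_m$. Starting with $u_0=p$, we construct points $u_l$ with
$(p,u_l)\in A_l$. Given $u_{l-1}$, choose $p'\in X$ and $z_l\in Z_m$ with
$d(p,p')<t_l$ and $(p',z_l)\in A_{l-1}$, and put $u_l=u_{l-1}*_lz_l$. By convexity
of $A_{l-1}$ and by \eqref{E:two},
\[
(p*_lp',u_l)\in A_{l-1},\qquad d(p,p*_lp')\le\vp(t_l).
\]
Thus $(p,u_l)\in A_l$, as required.

Lemma \ref{L:central} with $w=p$, together with \eqref{E:mix}, shows that
$u_{kL}\in Z_{m+1}$. Hence the convex set $A_{kL}[Z_{m+1}]$ contains every
$p\in F_m$. Its closure therefore contains $C_m$, and so contains $C_{m+1}$. This
gives $h(A_{kL})=0$, a contradiction.
\end{proof}

\begin{proposition}\label{P:shrink}
The diameters of the sets $C_m$ tend to $0$.
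\end{proposition}

\begin{proof}
Let $D=\lim_m\diam C_m$, and define
\[
\rad(v_1,\dots,v_j)=\inf_{u\in X}\max_i d(u,v_i),\qquad
r_j=\lim_{m\to\infty}\ \sup_{(C_m)^j}\rad .
\]
The function $\rad$ depends only on the set of its arguments and is $1$-Lipschitz
on $X^j$. Its sublevel sets are closed, and they are convex, as one sees by
applying $\mu$ to nearly optimal points $u$. By \eqref{E:two} we have
$\rad(a,b)\le\vp(d(a,b))$, so $r_2\le\vp(D)$ by right continuity.

We claim that $r_j\le r_{j-1}$ for $j\ge3$. Let $s>r_{j-1}$, and choose $m_0$ such
that $\rad\le s$ on $(C_{m_0})^{j-1}$. For $\Bc\in(F_{m_0})^{j-2}$ consider the
closed convex relation
\[
T_\Bc=\{(p,q):\rad(p,q,c_1,\dots,c_{j-2})\le s\}.
\]
For every $p\in C_{m_0}$ it contains $(p,p)$ and $(c_1,p)$, because in both cases
at most $j-1$ distinct points are involved. So Proposition \ref{P:spread} applies
to $T_\Bc$. There are finitely many $\Bc$. Given $\ve>0$, it follows that for all
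large $m$
\[
\rad\le s+\ve\quad\text{on}\quad C_m\times C_m\times(F_{m_0})^{j-2}.
\]
By Lemma \ref{L:basic}(i) we may replace $F_{m_0}$ by $C_{m_0}$, which contains
$C_m$. Hence $r_j\le s+\ve$, and the claim follows.

In particular $r_{n+1}\le\vp(D)$. Let $s>\vp(D)$. For some $m_0$ the set
$F_{m_0}$, which has at most $n+1$ points, lies in a closed ball of radius $s$,
and then so does $C_{m_0}$. Thus Proposition \ref{P:spread} applies to $T=R_s$.
Since
\[
\diam C_m\le s+\sup_{p\in C_m}\dist(p,Z_m),
\]
we get $D\le s$. Therefore $D\le\vp(D)$, and $D=0$.
\end{proof}

We can now state our main result.

\begin{theorem}\label{T:main}
Let $\mu$ be a nonexpansive $k$-mean on a complete metric space, $k\ge2$. If
$\mu$ is two-point contractive or diametrally contractive, then it extends to all
orders, and all the extensions are nonexpansive. For each $n$ and $D$ the
iterates $\beta_n^m\Bx$ converge uniformly on $\{\Bx:\Delta(\Bx)\le D\}$. If
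$k=2$, or if $\mu$ is diametrally contractive, the convergence is also uniform in
$n$.
\end{theorem}

\begin{proof}
By Lemma \ref{L:basic}, the extensions are nonexpansive when they exist, and every
entry of $\beta_n^m\Bx$ is within $\Delta(\beta_n^m\Bx)$ of the limit. So
Propositions \ref{P:diam} and \ref{P:binary} settle the diametrally contractive
case and the case $k=2$. In the remaining case, existence follows by induction on
$n$ from Proposition \ref{P:shrink} and Lemma \ref{L:basic}(iii).

Suppose that in this case uniformity fails for some $n$ and $D$. Then there are
$\delta>0$ and tuples $\Bx^i$, $i\ge1$, with $\Delta(\Bx^i)\le D$ and
$\Delta(\beta_n^i\Bx^i)\ge\delta$. Let $Y$ be the space of sequences $(y^i)$ in
$X$ with $\sup_i d(y^i,x^i_1)<\infty$. It is complete in the supremum metric.
Acting term by term, $\mu$ defines a nonexpansive mean on $Y$ that satisfies
\eqref{E:two} with the same gauge. This mean therefore extends to all orders, and
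its extensions act term by term. But the $\Bx^i$ together form an element of
$Y^{n+1}$ all of whose iterates have diameter at least $\delta$, a contradiction.
\end{proof}

A metric space is \emph{proper} if its closed balls are compact.

\begin{corollary}\label{C:proper}
Let $X$ be proper. If $\max\{d(a,a*_jb),d(b,a*_jb)\}<d(a,b)$ for all $j$ and all
$a\ne b$, then the nonexpansive mean $\mu$ extends to all orders.
\end{corollary}

\begin{proof}
Every tuple lies in a closed ball $B$, which is compact and convex. The maximum
of the left-hand side over all $j$ and all $a,b\in B$ with $d(a,b)\le t$ is, by
compactness, a gauge as a function of $t$. Apply Theorem \ref{T:main} on each
such ball.
\end{proof}

\section{Sensitive means}

When the space has some convexity of its own, the inequality in Corollary
\ref{C:proper} can be replaced by a condition that does not mention the metric.

\begin{definition}
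An $n$-mean $\nu$ is \emph{sensitive} if $\nu(b,\dots,b,a,b,\dots,b)\ne b$
whenever $a\ne b$, whatever the position of $a$. For $n=2$ this says that
$\nu(a,b)\notin\{a,b\}$ for $a\ne b$.
\end{definition}

We call $X$ a \emph{convex metric space} if it carries a convex mean in the sense
of \cite[Section 4]{LL}, that is, a symmetric $2$-mean $\#$ with
\begin{equation}\label{E:convex}
d(x\#y,u\#v)\le\tfrac12d(x,u)+\tfrac12d(y,v).
\end{equation}
No connection between $\#$ and $\mu$ is assumed, and convexity of sets continues
to refer to $\mu$. Closed linearly convex subsets of finite-dimensional normed
spaces are proper convex metric spaces, as are Hadamard manifolds and, more
generally, proper Hadamard spaces. We need only the following two standard
properties.

\begin{lemma}\label{L:geometry}
Let $X$ be a proper convex metric space.
\begin{itemize}
\item[(i)] A finite set of diameter $D>0$ lies in a closed ball of radius less
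than $D$.
\item[(ii)] If $Z$ is a nonempty intersection of one or more closed balls, every
nonexpansive map $f:Z\to Z$ has a fixed point.
\end{itemize}
\end{lemma}

\begin{proof}
(i) For the set $\{x_1,\dots,x_r\}$ take $z=(\cdots(x_1\#x_2)\#\cdots)\#x_r$. By
\eqref{E:convex}, $d(x_i,z)$ is at most a weighted average of the distances
$d(x_i,x_j)$, $1\le j\le r$, with all weights at least $2^{-r}$. Hence
$d(x_i,z)\le(1-2^{-r})D$.

(ii) The set $Z$ is compact and closed under $\#$. Fix $z_0\in Z$ and define
$g_i:Z\to Z$ by $g_0(y)=z_0$ and $g_{i+1}(y)=g_i(y)\#y$. Then $g_i$ is
$(1-2^{-i})$-Lipschitz and $d(g_i(y),y)\le2^{-i}\diam Z$. The contraction
$g_i\circ f$ has a fixed point $y_i$, and $d(y_i,f(y_i))\to0$. Any cluster point
of $(y_i)$ is fixed by $f$.
\end{proof}

\begin{proposition}\label{P:point}
Let $X$ be a proper convex metric space and let $\mu$ be sensitive. If
$C=\hull F$ with $F$ finite, and $C=E_C^L(\{w\})$ for some $w\in C$ and $L\ge1$,
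then $C=\{w\}$.
\end{proposition}

\begin{proof}
Suppose that $D=\diam C>0$. By Lemma \ref{L:geometry}(i) and the convexity of
balls, there is $s<D$ such that
\[
Z=\{z\in X:d(z,c)\le s\text{ for all }c\in C\}
\]
is nonempty. We claim that every $p\in X$ with $d(p,w)\le s$ belongs to $Z$.

For $z\in Z$ put $u_0(z)=p$ and $u_l(z)=u_{l-1}(z)*_lz$. The map $u_{kL}$ is
nonexpansive, and it sends $Z$ into $Z$ by Lemma \ref{L:central} with $T=R_s$. By
Lemma \ref{L:geometry}(ii) there is $z\in Z$ with $u_{kL}(z)=z$. Sensitivity says
that $u_l(z)=z$ implies $u_{l-1}(z)=z$. Descending to $l=0$ gives $p=z\in Z$, as
claimed.

Taking $p=w$, we find that $w\in Z$. Thus every $p\in C$ satisfies $d(p,w)\le s$,
and the claim now gives $C\subseteq Z$. Hence $D\le s$, a contradiction.
\end{proof}

\begin{theorem}\label{T:sensitive}
Let $\mu$ be a nonexpansive $k$-mean on a proper convex metric space. If $\mu$ is
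sensitive, then it extends to all orders and every extension is sensitive. If
$k=2$ or $\mu$ is symmetric, the following are equivalent:
\begin{itemize}
\item[(1)] $\mu$ is sensitive;
\item[(2)] $\mu_{k+1}$ exists and is sensitive;
\item[(3)] $\mu_n$ exists and is sensitive for every $n>k$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $\mu$ be sensitive, suppose that $\mu_n$ exists, and let $\Bx\in X^{n+1}$. The
orbit of $\Bx$ under $\beta=\beta_n$ is bounded, so $\beta^{m_i}\Bx\to\By$ for
some $\By$ and some sequence with $m_{i+1}-m_i\ge2$. Since $\beta$ is
nonexpansive,
\[
d(\beta^{m_{i+1}-m_i}\By,\By)\le
d(\By,\beta^{m_i}\Bx)+d(\beta^{m_{i+1}}\Bx,\By)\to0.
\]
Hence the entries of $\By$ lie in the closed set $\hull{\beta^2\By}$. For
$C=\hull\By$ and a suitable $L$, Lemma \ref{L:depth}(ii) gives
\[
C\subseteq\hull{\beta^2\By}\subseteq E_C^L(\{y_1\})\subseteq C.
\]
By Proposition \ref{P:point} the tuple $\By$ is constant. The nonincreasing
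sequence $\Delta(\beta^m\Bx)$ therefore tends to $0$, and $\mu_{n+1}$ exists.

Next suppose that $\mu_n(b,\dots,a,\dots,b)=b$, and let $C=\hull{\{a,b\}}$. By
Lemma \ref{L:depth}(i), for some $L$ the closed convex set $E_C^L(\{a\})$ contains
$b$ as well as $a$, so it equals $C$. Proposition \ref{P:point} gives $a=b$. Thus
$\mu_n$ is sensitive.

It remains to prove that (2) implies (1). If $\mu$ is not sensitive, and $k=2$ or
$\mu$ is symmetric, then $\mu(a,b,\dots,b)=b$ or $\mu(b,\dots,b,a)=b$ for some
$a\ne b$. Accordingly $\beta_k$ sends $(a,b,\dots,b)$ or $(b,\dots,b,a)$ to
$(b,\dots,b)$, and $\mu_{k+1}$, if it exists, is not sensitive.
\end{proof}

\begin{remark}\label{R:only}
The mean $\#$ entered only through Lemma \ref{L:geometry}. Theorem
\ref{T:sensitive} therefore holds in every proper metric space that has the two
properties listed there.
\end{remark}

\section{Examples and counterexamples}

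We first show that Theorem \ref{T:main} cannot be deduced from the theorem of
Lawson and Lim by a change of metric.

\begin{example}
Put $g(0)=0$ and, for each integer $i$,
\[
g(t)=\tfrac23\,4^i\ \text{ on }[4^i,2\cdot4^i],\qquad
g(t)=t-\tfrac43\,4^i\ \text{ on }[2\cdot4^i,4^{i+1}].
\]
The function $g$ is nondecreasing and $1$-Lipschitz, and $t/3\le g(t)\le2t/3$.
The symmetric mean $\mu(x,y)=\max\{x,y\}-g(|x-y|)$ on $\R$ is nondecreasing in
each variable and commutes with translations, so it is nonexpansive. It satisfies
\eqref{E:intro} with $\rho=2/3$. For $1\le u\le2$, however,
\[
\mu(u,0)=u-\tfrac23,\qquad \mu(u-\tfrac23,-\tfrac23)=u-\tfrac43,\qquad
\mu(u-\tfrac43,3)=u.
\]
A composite of three maps $\mu(\cdot,c)$ thus fixes an interval pointwise, and
$\mu$ is not coordinatewise contractive for any metric on $\R$.
\end{example}

Under either hypothesis of Theorem \ref{T:main}, nonexpansiveness cannot be
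weakened to a Lipschitz bound $1+\ve$, however small $\ve>0$ is.

\begin{example}
Let $K$ be the set of $(x,y)\in\mathbb C^2$ with $|x|=|y|=1$ and $|x-y|=\sqrt3$,
and put
\[
h(x,y)=\max\{0,1-100\dist((x,y),K)\},\qquad \mu(x,y)=(1+h(x,y))\frac{x+y}2 .
\]
This is a symmetric mean on $\mathbb C$ with some finite Lipschitz constant
$\Lambda$. Where $h>0$ we have $|y|\le1.01$ and $|x-y|\ge1.7$, so
\[
|\mu(x,y)-x|\le\max\{|x-y|/2,|y|\}\le\tfrac23|x-y|.
\]
Hence \eqref{E:intro} holds everywhere with $\rho=2/3$. For $\omega=e^{2\pi i/3}$
the operator $\beta_2$ interchanges $(1,\omega,\omega^2)$ and
$(-1,-\omega,-\omega^2)$, so $\mu_3$ does not exist. In the complete metric
$|x-y|^\alpha$, $0<\alpha<1$, the mean satisfies \eqref{E:intro} with
$\rho=(2/3)^\alpha$, and its Lipschitz constant $\Lambda^\alpha$ tends to $1$ as
$\alpha\to0$.

For the other hypothesis take the linear $3$-mean on $\R$ with weights
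$-\frac1N$, $\frac{N+1}{2N}$, $\frac{N+1}{2N}$, where $N\ge2$ is an integer. It is
coordinatewise contractive and $(1+2/N)$-Lipschitz. Its extensions are linear as
long as they exist. If $w$ and $w'$ are the first weights of $\mu_n$ and
$\mu_{n+1}$, the identity $\mu_{n+1}=\mu_{n+1}\circ\beta_n$ at $(1,0,\dots,0)$
reads $w'=w(1-w')$. So the first weights are $-\frac1N,-\frac1{N-1},\dots,-1$, and
for $w=-1$ the equation has no solution.
\end{example}

The next example shows that the gauge in Theorem \ref{T:main} cannot be replaced
by a strict inequality, and that properness cannot be dropped from Corollary
\ref{C:proper} or Theorem \ref{T:sensitive}.

\begin{example}
Glue copies $I_1,I_2,\dots$ of $[0,1]$ at $0$. With the path metric this is a
complete tree $X$, hence a Hadamard space and a convex metric space. Write
$(s;m)$ for the point at height $s$ on $I_m$, and let $\theta_m=2^{-m-2}$. We
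define a symmetric mean. For $s\ge t$ let
\[
\mu((s;m),(t;m))=(\theta_ms+(1-\theta_m)t;\,m).
\]
For $m\ne n$ put $P=\theta_ms-(1-\theta_m)t$, $Q=\theta_nt-(1-\theta_n)s$ and
\[
\mu((s;m),(t;n))=
\begin{cases}
(P;m)&\text{if }P\ge0,\\
(Q;n)&\text{if }Q\ge0,\\
(\min\{-P,-Q\};\,\max\{m,n\}+1)&\text{if }P,Q\le0.
\end{cases}
\]
Since $P+Q<0$ unless $s=t=0$, the formulas agree on overlaps, and they are
consistent when $s=0$ or $t=0$. Each square $I_m\times I_n$ splits into finitely
many convex polygons, each mapped into one leg by a linear function whose two
coefficients have absolute values less than $1$ and summing to $1$. A pair of
constant speed geodesics passes through finitely many of these polygons.
Estimating along such pairs shows that $\mu$ is nonexpansive and that
\[
d(\mu(x,z),\mu(y,z))<d(x,y)\qquad\text{whenever }x\ne y.
\]
In particular $d(x,\mu(x,y))<d(x,y)$ for $x\ne y$, and $\mu$ is sensitive.

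Let $x_1=(1;1)$, $x_2=(1;2)$ and $x_{m+2}=\mu(x_m,x_{m+1})$. By induction
$x_m=(h_m;m)$, where $h_{m+2}\ge\min\{h_m,h_{m+1}\}-2\theta_m$ and hence
$h_m\ge1-2\sum_i\theta_i=\frac12$. Since
$\beta_2(x_{m+1},x_{m+1},x_m)=(x_{m+2},x_{m+2},x_{m+1})$ and these triples have
diameter at least $1$, the extension $\mu_3$ does not exist.
\end{example}

Every mean is nonexpansive for the discrete metric. The mean $-x-y$ on
$\mathbb Z/3\mathbb Z$ is sensitive and its barycentric operator fixes $(0,1,2)$,
so convexity of the space cannot simply be omitted from Theorem
\ref{T:sensitive}. One might still hope that a nonexpansive mean extends to all
orders as soon as it extends once. This too is false.

\begin{example}
On $X=\{a,b,c,p,q,o\}$ define a symmetric mean, written as a product, by
\[
ab=c,\qquad ac=p,\quad ap=cp=a,\qquad bc=q,\quad bq=cq=b,
\]
all other products of distinct elements being $o$. The map that exchanges $a$
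with $b$ and $p$ with $q$ is an automorphism. A triple in which two entries have
product $o$ reaches $(o,o,o)$ within three steps. Any other triple has its
entries in $\{a,b,c\}$, $\{a,c,p\}$ or $\{b,c,q\}$. Now $\beta_2(a,b,c)=(q,p,c)$
with $pq=o$, and $\beta_2(a,c,p)=(a,a,p)$. On triples $(u,u,v)$ the operator acts
by $(v,u)\mapsto(u,uv)$, and
\begin{gather*}
(b,a)\mapsto(a,c)\mapsto(c,p)\mapsto(p,a)\mapsto(a,a),\\
(p,c)\mapsto(c,a)\mapsto(a,p)\mapsto(p,a).
\end{gather*}
Up to permutations and the automorphism this covers all nonconstant triples. So
$\mu_3$ exists, with $\mu_3(a,a,b)=a$ and $\mu_3(a,b,b)=b$. Then $\beta_3$
interchanges $(a,a,b,b)$ and $(b,b,a,a)$, and $\mu_4$ does not exist.
\end{example}

\section{Means on cones and on positive operators}

Let $\Omega$ be either the nonempty interior of a closed pointed cone in a
finite-dimensional real vector space, or the set of positive invertible operators
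on a Hilbert space. The Thompson metric
\[
d(x,y)=\min\{t\ge0:e^{-t}y\le x\le e^ty\}
\]
is complete on $\Omega$ and induces the norm topology \cite{Th}. A mean on
$\Omega$ is \emph{monotone} if it preserves the order in each variable, and
\emph{homogeneous} if $\mu(\lambda\Bx)=\lambda\mu(\Bx)$ for $\lambda>0$. It is
immediate that a monotone homogeneous mean is nonexpansive.

\begin{theorem}\label{T:cone}
On the interior of a finite-dimensional closed pointed convex cone, every
monotone, homogeneous, sensitive mean extends to all orders. In particular this
holds for every monotone homogeneous $2$-mean of positive definite matrices of a
fixed size such that $\mu(A,B)\notin\{A,B\}$ for $A\ne B$.
\end{theorem}

\begin{proof}
We use Remark \ref{R:only}. Closed balls are order intervals, hence compact and
linearly convex. So $\Omega$ is proper, and property (ii) of Lemma
\ref{L:geometry} follows from Brouwer's theorem. If $\{x_1,\dots,x_r\}$ has
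diameter $\log M>0$, its arithmetic mean $z$ satisfies
\[
\frac{1+(r-1)M^{-1}}r\,x_i\le z\le\frac{1+(r-1)M}r\,x_i
\]
for each $i$. Both factors lie strictly between $M^{-1}$ and $M$, which gives
property (i).
\end{proof}

No symmetry, concavity, congruence invariance, or comparison with an arithmetic
or quadratic mean is assumed here. When comparisons with the arithmetic and
harmonic means are available, we obtain a rate that depends on neither the order
nor the dimension.

\begin{corollary}
Let $\mu$ be a monotone homogeneous $2$-mean on the positive invertible operators
on a Hilbert space, and suppose that for some $0<\alpha<1$ and all $A,B$,
\[
\bigl((1-\alpha)A^{-1}+\alpha B^{-1}\bigr)^{-1}\le\mu(A,B)\le(1-\alpha)A+\alpha B.
\]
Then $\mu$ extends to all orders, and with $\theta=\min\{\alpha,1-\alpha\}$,
\[
e^{\Delta(\beta_n^{2m}\Bx)}-1\le(1-\theta^2)^m\bigl(e^{\Delta(\Bx)}-1\bigr)
\qquad\text{for all }n\ge2,\ m\ge0.
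\]
\end{corollary}

\begin{proof}
Let $\{W,A,B\}$ have diameter $\log M$, and put $P=\mu(W,A)$ and
$M'=\theta+(1-\theta)M\le M$. The lower bound gives $P^{-1}\le M'W^{-1}$, that is,
$W\le M'P$. Monotonicity and homogeneity give $B\le MP$. By the upper bound,
\[
\mu(W,B)\le\bigl(\theta M'+(1-\theta)M\bigr)P=\bigl(\theta^2+(1-\theta^2)M\bigr)P.
\]
The same argument applies with $A$ and $B$ interchanged, and with $W$ in the
second position. Thus \eqref{E:diam} holds with
$\vp(t)=\log(\theta^2+(1-\theta^2)e^t)$, and Proposition \ref{P:diam} applies.
\end{proof}

Every Kubo--Ando mean \cite{KA} other than the two projections satisfies these
hypotheses, with $\alpha$ the derivative of its representing function at $1$. For
these means the existence of the extensions is known \cite{Pa1,Pa2}. The estimate
gives the common rate $(3/4)^m$ for all the symmetric ones, including the
logarithmic and arithmetic-geometric means treated in \cite{LL}.

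Two questions remain. We have not characterized all nonexpansive means that
extend to all orders; the maximum on $\R$ does so without being sensitive. Nor do
we know whether Theorem \ref{T:sensitive} holds in all complete convex metric
spaces if sensitivity is assumed uniformly, in the form
$d(b,a*_jb)\ge\psi(d(a,b))$ with $\psi$ increasing and positive on $(0,\infty)$.

\end{document}
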